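\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.9cm]{geometry}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\title[Neumann eigenvalues in a convex box]{Nonexistence of optimal domains\\ for Neumann eigenvalues in a convex box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the maximization of the $k$-th Neumann eigenvalue of the Laplacian among the subsets of a box with prescribed volume. We prove that, unlike its Dirichlet analogue, this problem may have no solution. In every dimension $d\ge3$ this happens in a convex cylinder, for infinitely many $k$ and for all volumes in an interval depending on $k$. We determine the supremum and show that all maximizing sequences converge to the same density, which is not a characteristic function. When the box is a planar disc, the optimal density is better than all domains by a definite amount.
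\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the existence question for the spectral optimization problem
\begin{equation}\label{pb}
\max\big\{\mu_k(\Om)\ :\ \Om\subset D,\ \Om\text{ open},\ |\Om|=m\big\},
\end{equation}
where $D\subset\R^d$ is a bounded box and $0=\mu_0(\Om)\le\mu_1(\Om)\le\dots$ are the Neumann eigenvalues of the Laplacian, defined by the min-max formula in $H^1(\Om)$. For Dirichlet eigenvalues the corresponding question was settled by Buttazzo and Dal Maso \cite{bdm}: a quasi-open minimizer exists for every box, every index and every volume. The box was later removed in \cite{bu,mp}.

For Neumann conditions no general existence theorem has been found; we refer to \cite[Section 7.4]{bb} and \cite{bmo} for a discussion of the difficulties. In the whole space $\mu_1$ is maximized by a ball \cite{sz,we} and $\mu_2$ by two equal balls \cite{gnp,bh}, while for higher eigenvalues existence is an open problem (see for instance \cite{bgh}). The most general result available is due to Bucur, Martinet and Oudet \cite{bmo}, who proved existence in a relaxed class made of densities. They asked whether the relaxed problem is equivalent to the original one, and their planar computations suggest that it is not. For domains of the sphere, the computations of Martinet \cite{ma} point to a possible failure of existence. Nonexistence is known for problems with a diameter constraint, where maximizing sequences collapse to a segment (see \cite{hm}). As far as we know, no example was available for problem \eqref{pb}.

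We show that the theorem of Buttazzo and Dal Maso has no Neumann counterpart, even for a single eigenvalue and a convex box. Our data are the following:
\begin{itemize}
\item the box $D=B\times T\subset\R^d$, where $B$ is the unit disc of $\R^2$ and $T=(0,b)^{d-2}$, with the convention that $D=B$ if $d=2$;
\item a number $j=j_s$ with $s\ge2$, where $j_1<j_2<\dots$ are the positive zeros of the derivative of the Bessel function $J_1$;
\item an index $k$ such that
\begin{equation}\label{hyp}
\mu_{k-1}(D)<\mu_k(D)=j^2=\mu_{k+1}(D)<\mu_{k+2}(D).
\end{equation}
\end{itemize}
For example, one can take $b=1/2$ and $k=10$. If $b$ avoids a countable set, there is such an index for every $s\ge2$, so that one box serves for infinitely many $k$ (Subsection \ref{ssbox}).

\subsection{The relaxed problem and the main results}

A \emph{density} is a measurable function $\rho:D\to[0,1]$ with positive integral. Following \cite{bh,bmo} we set
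\begin{equation}\label{mudens}
\mu_k(\rho)=\inf_S\ \max_{u\in S\setminus\{0\}}\frac{\int_D\rho|\nabla u|^2}{\int_D\rho u^2},
\end{equation}
where $S$ varies among the $(k+1)$-dimensional subspaces of $H^1(D)$ on which the denominator is positive definite. The relaxed form of \eqref{pb} is
\begin{equation}\label{rel}
\max\Big\{\mu_k(\rho)\ :\ 0\le\rho\le1,\ \int_D\rho=m\Big\}.
\end{equation}
With $\rho=\ind_\Om$, formula \eqref{mudens} also assigns eigenvalues to every measurable set of positive measure. We can now state the nonexistence theorem.

\begin{theo}\label{main}
Let $d\ge3$ and assume \eqref{hyp}. Then there is $m_0<|D|$ such that problem \eqref{pb} has no solution for any $m\in(m_0,|D|)$. More precisely, for these $m$ the suprema over connected Lipschitz open sets, over open sets and over measurable sets are all equal to the maximum in \eqref{rel}, and none of the three is attained.
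\end{theo}

Under assumption \eqref{hyp}, and for $m<|D|$ close to $|D|$, we also obtain that
\begin{itemize}
\item for every $d\ge2$ problem \eqref{rel} has exactly one solution; it is a nonconstant Lipschitz function with values in $[1/2,1]$, given by an ordinary differential system (Proposition \ref{constr} and Theorem \ref{stab});
\item if $d=2$, the maximum in \eqref{rel} exceeds the supremum in \eqref{pb} by at least $c\,(|D|-m)$, with $c>0$ (Corollary \ref{gap});
\item if $d\ge3$, every maximizing sequence for \eqref{pb} converges weakly to the optimal density, and its perimeters tend to infinity (Corollary \ref{seq}).
\end{itemize}
Thus, in the presence of a box, the question of \cite{bmo} has a negative answer in every dimension $d\ge2$. Our arguments use the box in an essential way and do not decide existence in the whole space. Neither do they decide whether the supremum in \eqref{pb} is attained when $d=2$.

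\subsection{Plan of the paper}

Section \ref{sprel} contains some preliminaries. There we observe that, to first order, mass is best removed from $D$ at interior points where the two eigenfunctions associated with $j^2$ have independent gradients. In Section \ref{sconstr} we build a density which is slightly smaller than $1$ near those points and satisfies the first order optimality condition.

Section \ref{sopt} is the main step: we prove that this density is the unique global maximizer. The first order term is treated as in the mass transplantation argument of Weinberger \cite{we}. For a higher eigenvalue this is not enough, since the lower eigenfunctions produce a second order term with the wrong sign. We absorb it by a corrector built from a Newtonian potential, a device familiar from the proofs of the Hashin--Shtrikman bounds (see \cite{al}).

In Section \ref{slam} we approximate the optimal density by domains made of thin layers, which is possible when $d\ge3$ because the eigenfunctions depend on two variables only. Lamination is a classical cause of nonexistence in optimal design \cite{ks,al}, and the interpretation of a weight as the thickness of a thin domain is classical too \cite{hr,hm}.

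\section{Densities, the spectrum of the box and Bessel functions}\label{sprel}

We write the points of $D$ as $(x,z)\in B\times T$, and we regard functions of $x$ also as functions on $D$. The norm of $L^p(D)$ is denoted by $\|\cdot\|_p$.

\subsection{Eigenvalues of a density}

Restricting the test functions to an open set $\Om\subset D$ gives
\begin{equation}\label{restr}
\mu_i(\Om)\le\mu_i(\ind_\Om).
\end{equation}
If $\rho$ is bounded away from zero, the numbers $\mu_i(\rho)$ are the eigenvalues of $-\dive(\rho\nabla u)=\mu\rho u$ in $D$ with Neumann conditions. On such densities they are continuous with respect to uniform convergence. In general, $\mu_i$ is upper semicontinuous for the weak$^*$ convergence in $L^\infty(D)$ (see \cite[Section 2]{bmo}), because for a fixed space $S$ both quadratic forms in \eqref{mudens} pass to the limit. For $\rho=\rho(x)$ we denote by $\mu_i(\rho;B)$ the eigenvalues obtained by replacing $D$ with $B$.

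\subsection{The spectrum of the box}\label{ssbox}

Let $(e_n)_{n\ge0}$ be the orthonormal basis of $L^2(T)$ made of products of cosines, with Neumann eigenvalues $0=\kappa_0<\kappa_1\le\dots$, where $\kappa_1=\pi^2/b^2$. If $d=2$ only $e_0=1$ is present. The eigenvalues of $D$ are the sums $\mu_i(B)+\kappa_n$.

The two components of the smooth map
$$V(x)=J_1(j|x|)\frac{x}{|x|}$$
are Neumann eigenfunctions of $B$ with eigenvalue $j^2$. This eigenvalue of $B$ is exactly double, since $J_\ell'$ and $J_{\ell'}'$ have no common positive zero when $\ell\ne\ell'$ are nonnegative integers (a result of Ashu, see \cite[Lemma 2.5]{hs}). Hence \eqref{hyp} holds for some $k$ if and only if
\begin{equation}\label{nonres}
\mu_i(B)+\kappa_n\ne j^2\qquad\text{for all }i\ge0,\ n\ge1,
\end{equation}
which excludes only countably many values of $b$. In this case $k=k_0+k_1$, where
$$k_0=\#\{i:\mu_i(B)<j^2\},\qquad k_1=\#\{(i,n):n\ge1,\ \mu_i(B)+\kappa_n<j^2\}.$$

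\begin{exam}
By \cite[Table 9.5]{as}, the first distinct values of $\sqrt{\mu_i(B)}$, rounded to four decimals, are
$$0,\quad1.8412,\quad3.0542,\quad3.8317,\quad4.2012,\quad5.3176,\quad j_2=5.3314,\quad6.4156.$$
The first and the fourth are simple and the others are double. Thus $k_0=10$ when $j=j_2$. For $b=1/2$ we have $\kappa_1>j_2^2$, and \eqref{hyp} holds with $k=10$. For $b=3/5$ we have $\kappa_1<j_2^2<\kappa_1+\mu_1(B)$, and \eqref{hyp} holds with $k=d+8$. So every $k\ge10$ is covered by Theorem \ref{main} in some dimension.
\end{exam}

We set $Y=\operatorname{span}\{e_n:\kappa_n<j^2\}$ and we denote by $\Pi$ the orthogonal projection onto $Y$, acting in the variable $z$ for each fixed $x$. If $d=2$, then $\Pi$ is the identity. Finally, $X$ is the $k$-dimensional space spanned by the eigenfunctions of $D$ with eigenvalue smaller than $j^2$. Note that $X\subset C^\infty(\overline B)\otimes Y$.

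\subsection{Where mass should be removed}

We have $|\nabla V|^2-j^2|V|^2=j^2p(j|x|)$, where
$$p(t)=J_1'(t)^2+\big(t^{-2}-1\big)J_1(t)^2 .$$
Let $-a_0$ be the minimum of $p$ on $[0,j]$, and let $Z$ be the set where it is attained.

\begin{lemma}\label{bessel}
We have $a_0>0$. Moreover, $Z$ is a finite subset of $(1,j)$ and $J_1J_1'\ne0$ on $Z$.
\end{lemma}

\begin{proof}
By \cite[Table 9.5]{as}, $j_1=1.841\ldots$, $J_1(j_1)=0.581\ldots$ and $J_1(j_2)=-0.3461\ldots$. Bessel's equation gives, for $t>1$,
$$\frac{d}{dt}\Big(J_1^2+\frac{(tJ_1')^2}{t^2-1}\Big)=-\frac{2t\,(tJ_1')^2}{(t^2-1)^2}\le0,$$
so that $|J_1(j)|\le|J_1(j_2)|$. Therefore
$$p(j_1)<-0.23,\qquad p(j)\ge-J_1(j_2)^2>-0.12 .$$
Since $p$ is analytic, nonconstant and nonnegative on $[0,1]$, the set $Z$ is finite and contained in $(1,j)$. Let $t\in Z$. From $p(t)<0$ we get $J_1(t)\ne0$. If $J_1'(t)$ were zero, we would have $p'(t)=-2t^{-3}J_1(t)^2\ne0$, which is impossible at an interior minimum.
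\end{proof}

We fix a finite union $N\subset(1,j)$ of disjoint nondegenerate compact intervals, containing $Z$ in its interior, on which $J_1J_1'\ne0$. We put
$$\Sigma=\{x:j|x|\in Z\},\qquad\Sigma_\eps=\{x:\dist(x,\Sigma)\le\eps\},\qquad K=\{x:j|x|\in N\}.$$
The set $K\subset B$ is a finite union of closed annuli. Since $\det\nabla V=jJ_1'(j|x|)J_1(j|x|)/|x|$, the vectors $\nabla V_1$ and $\nabla V_2$ are linearly independent on $K$.

\section{Construction of the optimal density}\label{sconstr}

Here we build the candidate for problem \eqref{rel}. It is convenient to use as a parameter the Lagrange multiplier $a$ of the mass constraint, rather than the mass itself.

\begin{prop}\label{constr}
For every $a<a_0$ close enough to $a_0$ there are a number $\lambda_a$, a radial Lipschitz function $\rho_a:\overline B\to[1/2,1]$ and a map $U_a\in C^{1,1}(\overline B;\R^2)$ such that:
\begin{enumerate}[(i)]
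\item $-\dive(\rho_a\nabla U_a)=\lambda_a\rho_aU_a$ in $B$, and $\partial_\nu U_a=0$ on $\partial B$;
\item the function $P_a=|\nabla U_a|^2-\lambda_a|U_a|^2+a\lambda_a$ is nonnegative and vanishes on $\{\rho_a<1\}$;
\item as $a\to a_0$ we have $\lambda_a\to j^2$, $\rho_a\to1$ uniformly, and $U_a\to V$ in $C^1(\overline B)$;
\item the mass $m(a)=\int_D\rho_a$ is continuous in $a$, and $m(a)<|D|$;
\item $\mu_k(\rho_a)=\mu_{k_0}(\rho_a;B)=\lambda_a$.
\end{enumerate}
\end{prop}

\begin{proof}
We set $(G,q,\varrho)=(J_1,tJ_1',1)$ on $[0,1]$. For $t\ge1$ we continue $(G,q)$ as the solution of
\begin{equation}\label{ode}
G'=\frac{q}{t\varrho},\qquad q'=\varrho\,\Big(\frac1t-t\Big)G,
\end{equation}
where $\varrho=1$ for $t\notin N$ and
\begin{equation}\label{feedback}
\varrho=\Big(\max\Big\{1,\ \frac{t^2}{q^2}\big[(1-t^{-2})G^2-a\big]\Big\}\Big)^{-1/2}\qquad\text{for }t\in N.
\end{equation}
When $a=a_0$ the solution is $(J_1,tJ_1')$, with $\varrho\equiv1$, because $p+a_0\ge0$ on $N$. Since $tJ_1'\ne0$ on $N$, near this trajectory the right-hand side of \eqref{ode} is piecewise continuous in $t$ and uniformly Lipschitz in $(G,q,a)$. Hence, for $a$ close to $a_0$, the solution exists on $[0,j+1]$ and depends continuously on $a$. As $a\to a_0$, we have $\varrho\to1$ uniformly and $G\to J_1$ in $C^1$. The zero of $tJ_1'$ at $j$ is simple, so $q$ has a unique zero $R_a$ near $j$. This zero is continuous in $a$ and tends to $j$.

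Consider $p_a=(G')^2+(t^{-2}-1)G^2+a$. On $N$, by \eqref{ode} and \eqref{feedback},
$$(G')^2=\max\big\{q^2/t^2,\ (1-t^{-2})G^2-a\big\}.$$
Thus $p_a\ge0$ on $N$, with equality where $\varrho<1$. Moreover $p_a\to p+a_0$ uniformly, so for $a$ close to $a_0$ we have $p_a>0$ on $[0,R_a]\setminus\operatorname{int}N$. In particular $\varrho=1$ near the endpoints of the intervals of $N$. It follows that $\varrho$, and then $G'$, are Lipschitz.

We define
$$\lambda_a=R_a^2,\qquad\rho_a(x)=\varrho(R_a|x|),\qquad U_a(x)=G(R_a|x|)\frac x{|x|}.$$
Then (i) is the system \eqref{ode} together with $q(R_a)=0$, and (ii) follows from $P_a(x)=\lambda_ap_a(R_a|x|)$. Property (iii) and the continuity of $m(a)$ follow from the continuous dependence on $a$. If $m(a)=|D|$, then $\varrho\equiv1$ and $G=J_1$. This gives $p_a=a-a_0<0$ on $Z$, a contradiction, and (iv) is proved.

By (i), $\lambda_a$ is an eigenvalue of the density $\rho_a$ in $D$ of multiplicity at least two. By (iii) and \eqref{hyp}, we have $\mu_{k-1}(\rho_a)<\lambda_a<\mu_{k+2}(\rho_a)$ for $a$ close to $a_0$. Hence $\mu_k(\rho_a)=\lambda_a$. The same argument in $B$ completes the proof of (v).
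\end{proof}

\begin{rema}\label{range}
By (iii) and (iv), the image under $a\mapsto m(a)$ of any small interval $(a_1,a_0)$ contains an interval $(m_0,|D|)$. It is therefore enough to prove our statements for $m=m(a)$ with $a$ close to $a_0$.
\end{rema}

The functions $P_a$ converge uniformly to $j^2\big(p(j|x|)+a_0\big)$, which vanishes only on $\Sigma$. So for every $\eps>0$ there is $c_\eps>0$ such that, for $a$ close enough to $a_0$,
\begin{equation}\label{pos}
P_a\ge c_\eps\quad\text{and}\quad\rho_a=1\qquad\text{on }\overline B\setminus\Sigma_\eps .
\end{equation}

\section{Optimality and uniqueness in the relaxed class}\label{sopt}

The aim of this section is the following theorem, valid for every $d\ge2$.

\begin{theo}\label{stab}
There is a constant $C$ such that, for all $a<a_0$ close enough to $a_0$ and all densities $\rho$ of mass $m(a)$,
\begin{equation}\label{stabeq}
\int_D|\rho-\rho_a|P_a+\|\Pi(\rho-\rho_a)\|_2^2\le C\big(\lambda_a-\mu_k(\rho)\big)^+ .
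\end{equation}
Moreover, $\mu_k(\rho)<\lambda_a$ unless $\rho=\rho_a$ almost everywhere.
\end{theo}

We first fix the notation and prove two lemmas. We write $\lambda$, $P$ and $U=(U_1,U_2)$ for $\lambda_a$, $P_a$ and $U_a$, and we set
$$\delta=|D|-m(a),\qquad h=\rho-\rho_a,\qquad g=\Pi h,\qquad I=\int_D|h|P,\qquad\tau=\big(\lambda-\mu_k(\rho)\big)^+.$$
The positive constants $c,C$ do not depend on $a$ or $\rho$, and $o(1)$ denotes quantities that tend to zero as $a\to a_0$, uniformly in $\rho$. We have
$$|h|\le1,\qquad\int_Dh=0,\qquad\|h\|_1\le\|1-\rho\|_1+\|1-\rho_a\|_1=2\delta=o(1).$$
The left-hand side of \eqref{stabeq} is bounded, so we may assume that
$$\tau\le\tau_0:=\tfrac12\big(j^2-\mu_{k-1}(D)\big).$$

For $f\in L^\infty(D)$ we introduce the bilinear form on $H^1(D)$
$$Q_f(u,v)=\int_Df\,(\nabla u\cdot\nabla v-\lambda uv).$$
By Proposition \ref{constr}(i), $Q_{\rho_a}(U_i,\cdot)=0$. Using also that $U_i$ does not depend on $z$, we get
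\begin{equation}\label{QhQg}
\begin{aligned}
Q_\rho(U_i,v)&=Q_h(U_i,v)&&\text{for }v\in H^1(D),\\
Q_h(U_i,v)&=Q_g(U_i,v)&&\text{for }v\in H^1(B)\otimes Y.
\end{aligned}
\end{equation}
On $\{P>0\}$ we have $\rho_a=1$, hence $h\le0$. Therefore
\begin{equation}\label{first}
\sum_{i=1}^2Q_h(U_i,U_i)=\int_Dh\,(P-a\lambda)=-I.
\end{equation}

The first lemma is the min-max principle, written for a perturbation of $U$.

\begin{lemma}\label{second}
For every $\eta\in H^1(D;\R^2)$ we have
\begin{equation}\label{secondeq}
I\le2\sum_{i=1}^2Q_h(U_i,\eta_i)+C\big(\|\eta\|_{H^1}^2+\|g\|_1^2+\tau\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $A(u,v)=Q_\rho(u,v)+\tau\int_D\rho uv$. The space $X$ is finite dimensional and consists of functions that are smooth up to the boundary. Since $\|1-\rho\|_1=\delta$, for $\psi\in X$ we obtain
\begin{equation}\label{neg}
A(\psi,\psi)\le\big(\mu_{k-1}(D)-\lambda+\tau_0+C\delta\big)\|\psi\|_2^2\le-\frac{\tau_0}2\|\psi\|_2^2 .
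\end{equation}

We claim that for every $v\in H^1(D)$ there is $\psi\in X$ with $A(v+\psi,v+\psi)\ge0$. Otherwise $v\notin X$ and, by \eqref{neg}, $A$ is negative definite on the $(k+1)$-dimensional space $X\oplus\R v$. This space is then admissible in \eqref{mudens} and gives $\mu_k(\rho)<\lambda-\tau$, against the definition of $\tau$.

Expanding $A(v+\psi,v+\psi)$ and using \eqref{neg} and Young's inequality, we deduce
\begin{equation}\label{schur}
0\le A(v,v)+\frac2{\tau_0}M(v)^2,\qquad M(v):=\max\big\{|A(v,\psi)|:\psi\in X,\ \|\psi\|_2=1\big\}.
\end{equation}
We take $v=U_i+\eta_i$. By \eqref{QhQg} and the uniform $C^1$ bound on $U$,
\begin{align*}
A(v,v)&\le Q_h(U_i,U_i)+2Q_h(U_i,\eta_i)+C\big(\|\eta_i\|_{H^1}^2+\tau\big),\\
M(v)&\le C\big(\|g\|_1+\|\eta_i\|_{H^1}+\tau\big).
\end{align*}
Inserting these bounds in \eqref{schur}, summing over $i$ and using \eqref{first} gives \eqref{secondeq}.
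\end{proof}

The second lemma provides the corrector. It relies on the independence of $\nabla V_1$ and $\nabla V_2$ near $\Sigma$.

\begin{lemma}\label{corr}
There is $\xi\in H^1(D;\R^2)$ such that
$$\|\xi\|_{H^1}\le C\|g\|_2\qquad\text{and}\qquad\sum_{i=1}^2Q_h(U_i,\xi_i)\ge\frac12\|g\|_2^2-CI.$$
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\operatorname{int}K)$, independent of $a$, with $0\le\chi\le1$ and $\chi=1$ near $\Sigma$. By \eqref{pos}, $P\ge c$ on $\{\chi<1\}$. Since $\Pi$ acts separately for each $x$ and $|h|\le1$,
\begin{equation}\label{outside}
\int_{\{\chi<1\}\times T}g^2\le\int_{\{\chi<1\}\times T}h^2\le CI .
\end{equation}
Let $\Phi\in\big(H^2(B)\cap H^1_0(B)\big)\otimes Y$ be the solution of $\Delta_x\Phi=\chi g$. We define $\xi_1,\xi_2$, vanishing for $x\notin K$, by
\begin{equation}\label{xi}
\xi_1\nabla V_1+\xi_2\nabla V_2=\chi\nabla_x\Phi .
\end{equation}
Then $\xi_i\in H^1(B)\otimes Y$. Elliptic regularity in $B$ and the finite dimension of $Y$ give
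$$\|\nabla_x\Phi\|_2+\|\xi\|_{H^1}\le C\|g\|_2.$$
Taking the divergence of \eqref{xi} with respect to $x$, and recalling that $\Delta V_i=-j^2V_i$, we find
$$\sum_{i=1}^2\big(\nabla V_i\cdot\nabla_x\xi_i-j^2V_i\xi_i\big)=\chi^2g+\nabla\chi\cdot\nabla_x\Phi .$$
We multiply this identity by $g$ and integrate over $D$. By Proposition \ref{constr}(iii), replacing $(V,j^2)$ with $(U,\lambda)$ changes the left-hand side by at most $o(1)\|g\|_2^2$. Since $\nabla\chi=0$ on $\{\chi=1\}$, from \eqref{QhQg} and \eqref{outside} we obtain
$$\sum_{i=1}^2Q_h(U_i,\xi_i)=\sum_{i=1}^2Q_g(U_i,\xi_i)\ge\big(1-o(1)\big)\|g\|_2^2-CI-CI^{1/2}\|g\|_2 .$$
Young's inequality gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
We use \eqref{secondeq} with $\eta=-t\xi$, where $t>0$ and $\xi$ is given by Lemma \ref{corr}. This yields
$$I+t\|g\|_2^2\le CtI+Ct^2\|g\|_2^2+C\big(\|g\|_1^2+\tau\big).$$
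Choosing for $t$ a small constant, we arrive at
\begin{equation}\label{almost}
I+\|g\|_2^2\le C_1\big(\|g\|_1^2+\tau\big),
\end{equation}
with $C_1$ independent of $a$ and $\rho$. To absorb $\|g\|_1^2$, take a small $\eps>0$ and let $s_\eps$ be the integral of $|h|$ over $(B\setminus\Sigma_\eps)\times T$. We have $s_\eps\le2\delta$, and $s_\eps\le I/c_\eps$ by \eqref{pos}. Since $|\Sigma_\eps|\le C\eps$ and $\Pi$ is bounded on $L^1(T)$,
$$\|g\|_1^2\le C\eps\|g\|_2^2+Cs_\eps^2\le C_2\Big(\eps\|g\|_2^2+\frac\delta{c_\eps}I\Big),$$
where $C_2$ does not depend on $\eps$. We first fix $\eps$ so that $C_1C_2\eps\le1/2$. Then we take $a$ so close to $a_0$ that \eqref{pos} holds and $C_1C_2\delta\le c_\eps/2$. Now \eqref{almost} gives \eqref{stabeq}.

Suppose next that $\mu_k(\rho)\ge\lambda$. Then $\tau=0$, and by \eqref{stabeq} we have $g=0$ and $I=0$. In particular,
\begin{equation}\label{hzero}
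h=0\qquad\text{a.e. on }\{P>0\}\times T.
\end{equation}
Replacing $\eta$ with $t\eta$ in \eqref{secondeq} and letting $t\to0^\pm$, we get $\sum_iQ_h(U_i,\eta_i)=0$ for every $\eta$. Set $f=h/\rho_a$. By Proposition \ref{constr}(i), for Lipschitz $\eta$ this identity reads
$$\int_Df\,\dive_x\big(\eta_1\rho_a\nabla U_1+\eta_2\rho_a\nabla U_2\big)=0 .$$
The fields $\rho_a\nabla U_1$ and $\rho_a\nabla U_2$ are Lipschitz, and they are linearly independent on $K$ for $a$ close to $a_0$. Hence every field in $C_c^\infty(\operatorname{int}K\times T;\R^2)$ can be written as $\sum_i\eta_i\rho_a\nabla U_i$ with $\eta$ Lipschitz. It follows that $\nabla_xf=0$ in $\operatorname{int}K\times T$ in the sense of distributions.

Thus, for each connected component $K'$ of $\operatorname{int}K$, the function $f$ depends only on $z$ in $K'\times T$. By \eqref{pos} we have $P>0$ near $\partial K'$, so \eqref{hzero} forces $f=0$ in $K'\times T$. Since $P>0$ outside $K$ as well, we conclude that $h=0$ almost everywhere in $D$.
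\end{proof}

In the plane, estimate \eqref{stabeq} separates the optimal density from all sets.

\begin{cor}\label{gap}
Let $d=2$. There are $c>0$ and $m_0<|D|$ such that, for every $m\in(m_0,|D|)$ and every measurable $\Om\subset D$ with $|\Om|=m$,
$$\mu_k(\ind_\Om)\le\max\Big\{\mu_k(\rho)\ :\ 0\le\rho\le1,\ \int_D\rho=m\Big\}-c\,(|D|-m).$$
If $\Om$ is open, the same bound holds for $\mu_k(\Om)$.
\end{cor}

\begin{proof}
By Remark \ref{range} we may take $m=m(a)$, and then the maximum equals $\lambda_a$. Here $\Pi$ is the identity, and $\|\ind_\Om-\rho_a\|_2^2\ge|D\setminus\Om|/4$ because $\rho_a\ge1/2$. The claims follow from \eqref{stabeq} and \eqref{restr}.
\end{proof}

\section{Laminated domains and nonexistence of optimal shapes}\label{slam}

From now on $d\ge3$. We show that in this case the gap of Corollary \ref{gap} disappears.

\begin{prop}\label{lam}
For $a<a_0$ close enough to $a_0$, and for every $\lambda'<\lambda_a$, there is a connected Lipschitz open set $\Om\subset D$ with $|\Om|=m(a)$ and $\mu_k(\Om)>\lambda'$.
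\end{prop}

\begin{proof}
\emph{Step 1. Choice of the parameters.} By \eqref{nonres} there is $\gamma\in(0,1)$ such that no sum $\mu_i(B)+\kappa_n$ with $n\ge1$ lies in $[j^2,j^2+\gamma)$. By H\"older's inequality and the embedding $H^1(B)\subset L^4(B)$, for small $\eps$ we have
\begin{equation}\label{sob}
\int_{\Sigma_\eps}u^2\le C_0\sqrt\eps\int_B\big(|\nabla u|^2+u^2\big)\qquad\text{for all }u\in H^1(B).
\end{equation}
We fix $\eps$ so small that $E=\Sigma_\eps$ is a union of disjoint closed annuli in $B\setminus\{0\}$ and
$$\Lambda:=\big(1-C_0(j^2+1)\sqrt\eps\big)(j^2+\gamma)>j^2 .$$
We then take $a$ so close to $a_0$ that $\rho_a=1$ outside $E$ and $\Lambda\min\rho_a>\lambda_a$.

Let $\sigma:\overline B\to(0,1]$ be a continuous, piecewise affine function of $|x|$ such that
$$\{\sigma<1\}=\operatorname{int}E,\qquad\int_D\sigma=m(a),\qquad\Lambda\min\sigma>\lambda_a .$$
Such functions exist arbitrarily close to $\rho_a$ in the uniform norm. To obtain $1-\sigma$, interpolate $1-\rho_a$, add a small tent function on each annulus, and multiply by a constant close to $1$.

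\smallskip
\emph{Step 2. The domains.} We write $z=(z_1,z')$. For an integer $L\ge1$ we set
\begin{align*}
\Om_L&=D\setminus\Big\{(x,z):x\in E,\ \dist\big(z_1,\tfrac bL\Z\big)\le\tfrac b{2L}\big(1-\sigma(x)\big)\Big\},\\
D_L&=D\setminus\Big\{(x,z):x\in E,\ z_1\in\tfrac bL\Z\Big\}.
\end{align*}
In the variables $(|x|,z_1)$, the set removed in the definition of $\Om_L$ is a finite union of disjoint polygons, away from the axis and from the lateral boundary. So $\Om_L$ is a connected Lipschitz open set, and $|\Om_L|=\int_D\sigma=m(a)$.

On the slab $(l-1)b/L<z_1<lb/L$, whose middle level is $c_l=(l-\frac12)b/L$, we define
$$F(x,z)=\big(x,\ c_l+\sigma(x)(z_1-c_l),\ z'\big).$$
This map is the identity for $x\notin E$. It extends to a locally bi-Lipschitz homeomorphism of $D_L$ onto $\Om_L$, with Jacobian $\sigma$. Since $\sigma\le1$, its differential has operator norm at most $1+C_\sigma/L$, where $C_\sigma=b\|\nabla\sigma\|_\infty$. Hence, for $v\in H^1(\Om_L)\setminus\{0\}$, the function $w=v\circ F$ belongs to $H^1(D_L)$ and
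\begin{equation}\label{change}
\frac{\int_{\Om_L}|\nabla v|^2}{\int_{\Om_L}v^2}\ge\Big(1+\frac{C_\sigma}L\Big)^{-2}\,\frac{\int_{D_L}\sigma|\nabla w|^2}{\int_{D_L}\sigma w^2}.
\end{equation}

\smallskip
\emph{Step 3. The lower bound.} We expand $w=\sum_{n\ge0}w_n(x)e_n(z)$. Since $w$ is of class $H^1$ in each slab, we have $w_n\in H^1(B)$ and $\nabla_xw=\sum_ne_n\nabla w_n$. We split $w=w^0+w^1$, where $w^0=w_0e_0$ depends only on $x$. As $\sigma=\sigma(x)$, this splitting is orthogonal for both quadratic forms on the right-hand side of \eqref{change}.

We impose $k=k_0+k_1$ linear conditions on $w$:
\begin{itemize}
\item $w_0$ is orthogonal in $L^2(B,\sigma\,dx)$ to the first $k_0$ eigenfunctions of the density $\sigma$ in $B$;
\item $w_n$ is orthogonal in $L^2(B)$ to the $i$-th Neumann eigenfunction of $B$ whenever $n\ge1$ and $\mu_i(B)+\kappa_n<j^2$.
\end{itemize}
The first group gives
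\begin{equation}\label{w0}
\int_{D_L}\sigma|\nabla w^0|^2\ge\mu_{k_0}(\sigma;B)\int_{D_L}\sigma(w^0)^2 .
\end{equation}
Let $\bar\kappa_n=\min\{\kappa_n,j^2+1\}$. By \eqref{sob}, the second group of conditions and the choice of $\gamma$, for every $n\ge1$ we have
$$\int_B|\nabla w_n|^2+\bar\kappa_n\int_{B\setminus E}w_n^2\ge\big(1-C_0(j^2+1)\sqrt\eps\big)\int_B\big(|\nabla w_n|^2+\bar\kappa_nw_n^2\big)\ge\Lambda\int_Bw_n^2 .$$
For almost every $x\in B\setminus E$ the function $w(x,\cdot)$ is in $H^1(T)$, and $\int_T|\nabla_zw|^2=\sum_n\kappa_nw_n^2$. Dropping $|\nabla_zw|^2$ on $E\times T$ and summing over $n\ge1$, we get
\begin{equation}\label{w1}
\int_{D_L}\sigma|\nabla w^1|^2\ge\Lambda(\min\sigma)\int_{D_L}(w^1)^2\ge\lambda_a\int_{D_L}\sigma(w^1)^2 .
\end{equation}

Every $(k+1)$-dimensional subspace of $H^1(\Om_L)$ contains some $v\ne0$ for which the $k$ conditions hold. Therefore \eqref{change}, \eqref{w0} and \eqref{w1} give
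$$\mu_k(\Om_L)\ge\Big(1+\frac{C_\sigma}L\Big)^{-2}\min\big\{\mu_{k_0}(\sigma;B),\lambda_a\big\}.$$
By Proposition \ref{constr}(v), $\mu_{k_0}(\sigma;B)\to\lambda_a$ as $\sigma\to\rho_a$ uniformly. It remains to choose first $\sigma$ close to $\rho_a$ and then $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{range} we may take $m=m(a)$, with $a$ so close to $a_0$ that Theorem \ref{stab} and Proposition \ref{lam} apply. Let $\Om\subset D$ be measurable, with $|\Om|=m$. Since $\rho_a\ge1/2$ and $|D\setminus\Om|>0$, the densities $\ind_\Om$ and $\rho_a$ differ on a set of positive measure. Theorem \ref{stab} then gives $\mu_k(\ind_\Om)<\lambda_a$. If $\Om$ is open, we also have $\mu_k(\Om)<\lambda_a$ by \eqref{restr}.

On the other hand, Proposition \ref{lam} and \eqref{restr} show that each of the three suprema is at least $\lambda_a$. So they are all equal to $\lambda_a=\mu_k(\rho_a)$, which is the maximum in \eqref{rel}, and none is attained.
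\end{proof}

The uniqueness of the optimal density also determines the behaviour of the maximizing sequences.

\begin{cor}\label{seq}
In the setting of Theorem \ref{main}, let $m=m(a)$ and let $(\Om_n)$ be a maximizing sequence for \eqref{pb}. Then $\ind_{\Om_n}\to\rho_a$ weakly$^*$ in $L^\infty(D)$, and the perimeter of $\Om_n$ tends to infinity.
\end{cor}

\begin{proof}
Any weak$^*$ limit point $\rho$ has mass $m$. By \eqref{restr} and upper semicontinuity it satisfies $\mu_k(\rho)\ge\lambda_a$, so $\rho=\rho_a$ by Theorem \ref{stab}. If the perimeters were bounded along a subsequence, compactness in $BV$ would make $\rho_a$ a characteristic function, which it is not.
\end{proof}

\begin{rema}
Existence is not restored by replacing the constraint $|\Om|=m$ with $|\Om|\ge m$. If $\int_D\rho\ge m(a)$, we still have $\|1-\rho\|_1\le\delta$, and \eqref{first} holds with the sign $\le$ because $a>0$. The proof of Theorem \ref{stab} needs nothing more.
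\end{rema}

\begin{thebibliography}{99}

\bibitem{as} {\sc M. Abramowitz, I. A. Stegun:} {\it Handbook of Mathematical Functions.} National Bureau of Standards, Washington (1964).

\bibitem{al} {\sc G. Allaire:} {\it Shape Optimization by the Homogenization Method.} Appl. Math. Sci. {\bf146}, Springer, New York (2002).

\bibitem{bu} {\sc D. Bucur:} {\it Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian.} Arch. Ration. Mech. Anal. {\bf206} (2012), 1073--1083.

\bibitem{bb} {\sc D. Bucur, G. Buttazzo:} {\it Variational Methods in Shape Optimization Problems.} Birkh\"auser, Boston (2005).

\bibitem{bgh} {\sc D. Bucur, A. Gentile, A. Henrot:} {\it Quantitative Kr\"oger inequalities for Neumann eigenvalues of convex domains.} arXiv:2604.13246.

\bibitem{bh} {\sc D. Bucur, A. Henrot:} {\it Maximization of the second non-trivial Neumann eigenvalue.} Acta Math. {\bf222} (2019), 337--361.

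\bibitem{bmo} {\sc D. Bucur, E. Martinet, E. Oudet:} {\it Maximization of Neumann eigenvalues.} Arch. Ration. Mech. Anal. {\bf247} (2023); arXiv:2204.11472.

\bibitem{bdm} {\sc G. Buttazzo, G. Dal Maso:} {\it An existence result for a class of shape optimization problems.} Arch. Rational Mech. Anal. {\bf122} (1993), 183--195.

\bibitem{gnp} {\sc A. Girouard, N. Nadirashvili, I. Polterovich:} {\it Maximization of the second positive Neumann eigenvalue for planar domains.} J. Differential Geom. {\bf83} (2009), 637--662.

\bibitem{hr} {\sc J. K. Hale, G. Raugel:} {\it Reaction-diffusion equation on thin domains.} J. Math. Pures Appl. {\bf71} (1992), 33--95.

\bibitem{hs} {\sc B. Helffer, M. Persson Sundqvist:} {\it On nodal domains in Euclidean balls.} Proc. Amer. Math. Soc. {\bf144} (2016), 4777--4791; arXiv:1506.04033.

\bibitem{hm} {\sc A. Henrot, M. Michetti:} {\it Optimal bounds for Neumann eigenvalues in terms of the diameter.} arXiv:2211.16849.

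\bibitem{ks} {\sc R. V. Kohn, G. Strang:} {\it Optimal design and relaxation of variational problems, I.} Comm. Pure Appl. Math. {\bf39} (1986), 113--137.

\bibitem{ma} {\sc E. Martinet:} {\it Numerical optimization of Neumann eigenvalues of domains in the sphere.} arXiv:2303.12389.

\bibitem{mp} {\sc D. Mazzoleni, A. Pratelli:} {\it Existence of minimizers for spectral problems.} J. Math. Pures Appl. {\bf100} (2013), 433--453.

\bibitem{sz} {\sc G. Szeg\H{o}:} {\it Inequalities for certain eigenvalues of a membrane of given area.} J. Rational Mech. Anal. {\bf3} (1954), 343--356.

\bibitem{we} {\sc H. F. Weinberger:} {\it An isoperimetric inequality for the $N$-dimensional free membrane problem.} J. Rational Mech. Anal. {\bf5} (1956), 633--636.

\end{thebibliography}

\end{document}
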